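\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{{\rm i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Dirichlet to Neumann for cubic NLS: large data and sharp decay]{The Dirichlet to Neumann Problem for the Cubic NLS Equation on the Half-Line: Large Data and Sharp Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To apply the Fokas method to the cubic NLS equation on the half-line for all times, one must know that the Neumann data, which are not prescribed, are integrable in time. We prove this for both the focusing and the defocusing equation and for data of any size. The initial data lie in a weighted Sobolev space, the Dirichlet data are integrable, and their derivative is integrable and square integrable. No spectral assumption is made. Under polynomial decay conditions we show that the Neumann data equal $\Lambda t^{-3/2}+o(t^{-3/2})$, and we give a formula for $\Lambda$. This constant can be non-zero even for zero initial data and compactly supported Dirichlet data. Hence the exponent $3/2$ is optimal, and the faster rates stated in earlier work do not hold.
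\end{abstract}

\maketitle
\pagestyle{myheadings}
\thispagestyle{plain}

\section{Introduction}

The unified transform of Fokas \cite{F} turns an initial-boundary value problem for an integrable equation into a Riemann-Hilbert problem. For the NLS equation on the half-line \cite{FIS}, the jump matrix depends on both the Dirichlet and the Neumann boundary values, although only one of them can be prescribed. On a bounded time interval the missing value is characterised by the global relation \cite{BFS,FIS}. On the whole time axis one has to prove that it is integrable before the transform can be defined.

We study this question for
\begin{equation}\label{nls}
\ii q_t+q_{xx}-2\lambda|q|^2q=0,\qquad x>0,\quad t>0,
\end{equation}
\begin{equation}\label{ic}
q(x,0)=q_0(x),\qquad q(0,t)=Q(t),
\end{equation}
with $\lambda=1$ (defocusing) or $\lambda=-1$ (focusing). We always assume that $q_0\in H^2(0,\infty)$, $Q\in C^2[0,\infty)$ and $Q(0)=q_0(0)$. By a theorem of Carroll and Bu \cite{CB}, there is then a unique solution $q\in C^1([0,\infty);L^2)\cap C([0,\infty);H^2)$. Its Neumann data
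$$P(t):=q_x(0,t)$$
are continuous.

The closest earlier work is that of Antonopoulou and Kamvissis. In \cite{AK1} they take $q_0=0$, $Q,Q'=\mathcal O(t^{-5/2-\eps})$ and $Q''=\mathcal O(t^{-1/2-\eps})$, and state that $P=\mathcal O(t^{-2-\eps})$, so that $P\in L^1$. For $\lambda=-1$ they also assume that $\|Q\|_{L^2}$ is small and that $q(x,t)\to0$ as $t\to\infty$. The addendum \cite{AK2} admits $xq_0\in L^2$ when $\lambda=1$. The 2026 survey \cite{AK3} states $P\in L^1$ for $\lambda=1$, $Q=\mathcal O(t^{-3/2-\eps})$, $Q'=\mathcal O(t^{-5/2-\eps})$, and records that the Neumann values have not been controlled for general focusing data. Fokas and Lenells \cite{FL} use a remainder $\mathcal O(t^{-3/2})$ in the Neumann value as a hypothesis of their perturbative theory. The large time behaviour of the solution itself has been studied by PDE methods in \cite{K,EHK} for small data and in \cite{HKO} for large data. For $Q=0$, local decay is proved by virial identities in \cite{M}, with a smallness condition in the focusing case.

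One step of the earlier argument cannot be kept. In \cite[Theorem 3.4]{AK1} and \cite[Section 4]{AK2}, the pointwise decay of $q$ is taken to imply $\|q(\cdot,t)\|_{L^2}\to0$. However, this norm is constant once $Q$ has been switched off. We show in Corollary \ref{sharp} that the resulting pointwise rates are false, as is the assertion in \cite{AK1,AK3} that Schwartz Dirichlet data give Schwartz Neumann data. The assertions that $P\in L^1$ are true, and are special cases of Theorem \ref{L1} below. Our proofs use only the balance laws of \cite[Section 2]{AK1}, which are not affected.

\subsection{Main results and Strategy}
Our standing hypothesis is
\begin{equation}\tag{H}\label{H}
xq_0\in L^2(0,\infty),\qquad Q\in L^1(0,\infty),\qquad Q'\in L^1(0,\infty)\cap L^2(0,\infty).
\end{equation}
For both signs of $\lambda$, and with no restriction on size, we prove that $q(x,t)\to0$ for every $x$ as $t\to\infty$ (Theorem \ref{local}) and that
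$$\int_0^\infty|P(t)|\,dt<\infty$$
(Theorem \ref{L1}). This settles the focusing problem left open in \cite{AK1,AK3}. If moreover $x^2q_0\in L^2$ and $Q,Q'=\mathcal O(t^{-\alpha})$ with $\alpha>1$, then
$$P(t)=\mathcal O\big(t^{-\min\{\alpha,3/2\}}\big),\qquad\text{and}\qquad \lim_{t\to\infty}t^{3/2}P(t)=\Lambda\quad\text{if }\alpha>3/2$$
(Theorem \ref{main}). No decay of $Q''$ is needed, and solitons and spectral singularities are allowed.

The proof has the following steps.
\begin{enumerate}
\item In Section 2 we bound $P$ in $L^2$ and $q$ in $H^1$, and introduce the Jost solution of the $x$-problem.
\item In Section 3 we find a positive quantity, built from the Jost solution, whose time derivative does not contain $P$. It gives uniform bounds in a quadrant of the spectral plane, and then local decay of $q$.
\item In Section 4 we reduce the $t$-problem to a Riccati equation for a small analytic function $r$, with integrable errors.
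\item In Section 5 we show that the spectral derivative of $r$, measured in the hyperbolic or spherical metric, is almost decreasing in the mean. So $r$ becomes small in the Wiener algebra, and $P\in L^1$ follows.
\item In Section 6 we obtain the pointwise behaviour of $P$ from a convolution inequality.
\end{enumerate}

Several ingredients are borrowed. The evolution of $b/a$ under the $t$-problem is standard in the unified transform \cite{FIS,FL} and in Sakhnovich's work on Weyl functions \cite{Sa}, which also uses the monotonicity of an associated Hermitian form in a quadrant. Step (2) is in the spirit of the microscopic conservation laws of \cite{HKV}. Passing from a small Wiener norm at a late time to an integrable coefficient is the scheme of Baxter's theorem for Krein systems \cite[Section 12]{D}, and our kernel equation is a relative of Simon's $A$-equation \cite{Si}. Algebras like the one in Section 4 go back to \cite{CNW}. To our knowledge, the estimates of steps (2) and (4), which remove all smallness assumptions, are new in this problem.

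\section{General estimates}

From now on $\lambda=\pm1$ and \eqref{H} holds. In particular $Q$ is bounded, tends to zero, and belongs to $L^2\cap L^4$. We write $\|\cdot\|_j$ for the norm of $L^j(0,\infty)$ and $\|\cdot\|=\|\cdot\|_2$. Constants $c$ may depend on the data, but not on time or on the spectral parameters.

\begin{prop}\label{energy}
We have $P\in L^2(0,\infty)$ and $\sup_{t\ge0}\|q(\cdot,t)\|_{H^1}<\infty$. If $q_0=0$ and $Q=\eps Q_1$ with $Q_1$ fixed, then $\|P\|=\mathcal O(\eps)$ as $\eps\to0$.
\end{prop}

\begin{proof}
We follow \cite[Theorem 2.1]{AK1}, but start at a late time. The balance laws for mass, energy and momentum are
\begin{gather*}
\frac{d}{dt}\|q\|^2=2\im(P\bar Q),\qquad
\frac{d}{dt}\big(\|q_x\|^2+\lambda\|q\|_4^4\big)=-2\re(P\bar Q'),\\
|P|^2=\frac{d}{dt}\im\int_0^\infty\bar qq_x\,dx+\im(\bar QQ')+\lambda|Q|^4 .
\end{gather*}
Fix $T$ with $\delta:=\|Q\|_{L^2(T,\infty)}\le1/8$. For $t>T$ put $X=\|P\|_{L^2(T,t)}$ and $M=\|q(\cdot,t)\|^2$. The first law gives $M\le c+2\delta X$. Since
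$$\|q\|_4^4\le2\|q\|^3\|q_x\|\le\tfrac12\|q_x\|^2+2M^3,$$
the second gives $\|q_x\|^2\le c+cX+4M^3$. The third then yields
$$X^2\le c+M^{1/2}\|q_x\|\le c(1+X)+2M^2\le c(1+X)+16\delta^2X^2.$$
So $X$ is bounded, and with it $M$ and $\|q_x\|$. For the last assertion take $T=0$. The same inequalities become $X^2\le c(\eps^2+\eps X+\eps^2X^2)$.
\end{proof}

\begin{lemma}\label{weights}
The norm $\|xq(\cdot,t)\|$ is bounded on bounded time intervals. If $x^2q_0\in L^2$, then $xq(\cdot,t)$ and $q_x(\cdot,t)$ belong to $L^1$ for every $t$.
\end{lemma}

\begin{proof}
Let $\phi=x/(1+\eps x)$. For $j=1,2$, integration by parts gives
$$\frac{d}{dt}\|\phi^jq\|^2\le4j\|\phi^jq\|\,\|\phi^{j-1}q_x\|,\qquad
\|\phi q_x\|^2\le\|\phi^2q\|\,\|q_{xx}\|+2\|\phi q\|\,\|q_x\|.$$
Apply Gronwall's lemma and let $\eps\to0$. The case $j=1$ is the first assertion. The case $j=2$ gives $x^2q,\,xq_x\in L^2$, which implies the second.
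\end{proof}

Equation \eqref{nls} is the compatibility condition $U_t-V_x+[U,V]=0$ of the Zakharov-Shabat pair \cite{ZS}
$$U=\begin{pmatrix}-2\ii k&q\\ \lambda\bar q&0\end{pmatrix},\qquad
V=\begin{pmatrix}-4\ii k^2-\ii\lambda|q|^2&2kq+\ii q_x\\ \lambda(2k\bar q-\ii\bar q_x)&\ii\lambda|q|^2\end{pmatrix}.$$
We write $k=\xi+\ii\eta$. Since $q(\cdot,t)\in L^1$, for $\eta\ge0$ the equation $\psi_x=U\psi$ has a Jost solution $\psi(x,t,k)=(\psi_1,\psi_2)^T$, defined by
\begin{equation}\label{jost}
\psi_1(x)=-\int_x^\infty e^{2\ii k(y-x)}q\psi_2\,dy,\qquad
\psi_2(x)=1-\lambda\int_x^\infty\bar q\psi_1\,dy .
\end{equation}
It is continuous in $k$, analytic for $\eta>0$, and $|\psi_j|\le e^{\|q\|_1}$. Put
$$b(k,t)=\psi_1(0,t,k),\qquad a(k,t)=\psi_2(0,t,k).$$

\begin{lemma}\label{jostlem}
{\rm(a)} For each $t$, both $a-1$ and $b$ have the form $\int_0^\infty e^{2\ii ky}K(y)\,dy$ with $K\in L^1$ and $yK\in L^2$. If $x^2q_0\in L^2$, then also $yK\in L^1$ and $K$ has bounded variation.

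{\rm(b)} For $\eta\ge0$,
\begin{equation}\label{teq}
\partial_t(b,a)^T=V(0,t,k)\,(b,a)^T .
\end{equation}

{\rm(c)} There is $\eta_0>0$ such that $|\psi_2-1|\le1/2$ and $|\psi_1|\le c/\eta$ for $\eta\ge\eta_0$ and all $x,t\ge0$.
\end{lemma}

\begin{proof}
(a) The $n$-th term of the Neumann series of \eqref{jost} at $x=0$ is an integral over $0<x_1<\dots<x_n$. Its phase is $e^{2\ii ky}$, where $y=x_n-h$ and $h=x_{n-1}-x_{n-2}+\dots\in[0,x_{n-1}]$ (with $x_0=h=0$ if $n=1$). Use $y$ in place of $x_n$. The resulting kernel is a superposition, of total weight at most $\|q\|_1^{n-1}/(n-1)!$, of the functions $q(y+h)\mathbf 1_{\{y+h>x_{n-1}\}}$. Each of these has $L^1$ norm at most $\|q\|_1$ and variation at most $\|q\|_\infty+\|q_x\|_1$. Its product with $y$ has $L^j$ norm at most $\|xq\|_j$. Now sum over $n$ and use Lemma \ref{weights}.

(b) Let $Y_x=UY$, $Y|_{x=0}=I$. The compatibility condition shows that $Y_t-VY$ solves the same equation in $x$. Hence $Y_t=VY-YV|_{x=0}$. With $e_2=(0,1)^T$, the vector $v_R=Y(R)^{-1}e_2$ therefore satisfies
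$$\partial_tv_R=V|_{x=0}\,v_R-Y(R)^{-1}V|_{x=R}\,e_2 .$$
Here $|Y(R)^{-1}|\le e^{\|q\|_1}$. As $R\to\infty$, we have $V|_{x=R}\,e_2\to0$ because $q\in C(H^2)$, and $v_R\to(b,a)^T$ by Lemma \ref{weights}. Both limits are locally uniform in $t$, and \eqref{teq} follows.

(c) By \eqref{jost} and Young's inequality, $\|\psi_1\|_j\le\|q\|_j\|\psi_2\|_\infty/(2\eta)$ for $j=2,\infty$, and $\|\psi_2-1\|_\infty\le\|q\|\,\|\psi_1\|$. It remains to apply Proposition \ref{energy}.
\end{proof}

\section{Local decay of the solution}

Let $D=\{\xi>0,\ \eta>0\}$, and for $k\in D$ define
$$\cM(k,t)=\int_0^\infty|\psi_1(x,t,k)|^2dx .$$
The next theorem rests on the fact that $P$ drops out of the time derivative of $\cM$.

\begin{theorem}\label{bounds}
For all $k\in D$ and $t\ge0$,
$$\cM(k,t)+\sup_{x\ge0}|\psi(x,t,k)|+\xi\int_0^\infty|b(k,\tau)|^2d\tau\le c .$$
\end{theorem}

\begin{proof}
The $x$-equation gives
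\begin{equation}\label{xder}
\partial_x|\psi_1|^2=4\eta|\psi_1|^2+2\re(q\psi_2\bar\psi_1),\qquad
\partial_x|\psi_2|^2=2\lambda\re(q\psi_2\bar\psi_1).
\end{equation}
Hence $\Delta:=|a|^2-\lambda|b|^2=1+4\lambda\eta\cM$. On the other hand, \eqref{teq} gives
\begin{align*}
\partial_t|b|^2&=16\xi\eta|b|^2+2\re\big((2kQ+\ii P)a\bar b\big),\\
\partial_t|a|^2&=2\lambda\re\big((2\bar kQ+\ii P)a\bar b\big).
\end{align*}
Therefore
\begin{equation}\label{Delta}
\partial_t\Delta=-16\lambda\xi\eta|b|^2+8\lambda\eta\im(Qa\bar b).
\end{equation}
Dividing by $4\lambda\eta$ we obtain, for both signs of $\lambda$,
\begin{equation}\label{key}
\partial_t\cM+4\xi|b|^2=2\im(Qa\bar b).
\end{equation}

Put $z=\|q\|\cM^{1/2}$. By \eqref{jost}, $|\psi_2|\le1+z$. Integrating the first identity in \eqref{xder} over $(x,\infty)$ gives $|\psi_1|^2\le2z(1+z)$. Since $\|q\|$ is bounded, $|\psi|^2\le c(1+\cM)$, and thus
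$$\partial_t\cM+4\xi|b|^2\le c|Q|(1+\cM).$$
At $t=0$ we have $|\psi_1(x)|\le c\int_x^\infty|q_0|$, so $\cM(k,0)\le c\|xq_0\|^2$ by Hardy's inequality. As $Q\in L^1$, Gronwall's lemma completes the proof.
\end{proof}

We can now prove the decay that was assumed in \cite[Section 4]{AK1}.

\begin{theorem}\label{local}
As $t\to\infty$, $q(x,t)\to0$ uniformly on bounded $x$-intervals, and $b(k,t)\to0$ uniformly for $k\in\bar D$. Moreover $|a(k,t)|\ge1/c$ for $k\in\bar D$ and all large $t$.
\end{theorem}

\begin{proof}
Fix $k\in D$. By Theorem \ref{bounds}, $b(k,\cdot)\in L^2$ and $a(k,\cdot)$ is bounded. Since $P,Q\in L^2$, both $|b|^2$ and $\partial_t|b|^2$ are integrable. So $b(k,t)\to0$. By Lemma \ref{jostlem}(c) and Vitali's theorem, the same is true for every $k$ with $\eta>\eta_0$.

Let $t_n\to\infty$. By the $H^1$ bound, a subsequence of $q(\cdot,t_n)$ converges locally uniformly to some $q_*$. The fundamental matrices $Y(x,t_n,k)$ then converge to the fundamental matrix $Y^*(x,k)$ of $q_*$. Fix $x$. From $\psi_1=Y_{11}b+Y_{12}a$ and Lemma \ref{jostlem}(c) we get
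$$|Y^*_{12}(x,k)|\le c/\eta\qquad\text{for }\eta>\eta_0 .$$
For $\eta\le\eta_0$, Gronwall's lemma gives $|Y^*_{12}|\le\exp(2\eta_0x+\int_0^x|q_*|)$. Since $Y^*_{12}$ is entire in $k$, it vanishes identically by Liouville's theorem. The differential equation now gives $Y^*_{22}=1$ and $q_*=0$. This proves the first assertion.

Next, average the identity $b=e^{2\ii kx}\psi_1(x)-\int_0^xe^{2\ii ky}q\psi_2\,dy$ over $0<x<L$. By Theorem \ref{bounds},
$$\sup_{k\in\bar D}|b(k,t)|\le cL^{-1/2}+c\int_0^L|q(x,t)|\,dx .$$
Letting $t\to\infty$ and then $L\to\infty$ proves the second assertion.

If $\lambda=1$, then $|a|^2\ge\Delta\ge1$. Let $\lambda=-1$. By Lemma \ref{jostlem}(c) we need only consider $\eta\le\eta_0$. The function $\Delta(k,0)=|a|^2+|b|^2$ is continuous on $\bar D$ and tends to $1$ at infinity. It does not vanish, because $\psi$ is a non-trivial solution of a linear equation. So it has a positive lower bound. By \eqref{Delta}, $\partial_t\Delta\ge-4\eta_0|Q|\Delta$, so a positive lower bound holds for all $t$. Since $b\to0$ uniformly, the last assertion follows.
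\end{proof}

\section{A Riccati equation for the Neumann data}

We now use the variable $\zeta=4k^2$, which maps $D$ onto the upper half-plane, and regard functions of $k\in\bar D$ as functions of $\zeta$. If
$$f(\zeta)=f(\infty)+\int_0^\infty e^{\ii\zeta\sigma}\hat f(\sigma)\,d\sigma,$$
we call $\hat f$ the kernel of $f$. Kernels are extended by zero to $\sigma<0$. Let $\cW$ be the Wiener algebra, with norm $\|f\|_\cW=|f(\infty)|+\|\hat f\|_1$. Put
$$\omega(\sigma)=\min\{\sigma^{-1/2},\sigma^{-3/2}\},\qquad\text{so that }\|\omega\|_1=4 .$$
Let $\cB$ consist of those $f\in\cW$ for which $\hat f/\omega$ is bounded and continuous on $(0,\infty)$ and has a limit $\ell(f)$ at infinity. With the norm $\|f\|_\cB=|f(\infty)|+4\sup|\hat f|/\omega$ it is a Banach space, dense in $\cW$, and $\|f\|_\cW\le\|f\|_\cB$.

\begin{lemma}\label{algebra}
{\rm(a)} If $f,g\in\cB$, then $fg\in\cB$, $\ell(fg)=\ell(f)g(0)+f(0)\ell(g)$, and
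$$\|fg\|_\cB\le3\big(\|f\|_\cW\|g\|_\cB+\|f\|_\cB\|g\|_\cW\big).$$

{\rm(b)} If $f\in\cB$ vanishes neither in $\{\im\zeta\ge0\}$ nor at infinity, then $1/f\in\cB$.

{\rm(c)} If $f=\int_0^\infty e^{2\ii ky}K(y)\,dy$, where $K$ has bounded variation and $(1+y)K\in L^1$, then $f\in\cB$ and
\begin{equation}\label{ell}
\ell(f)=-\frac{e^{\ii\pi/4}}{4\sqrt\pi}\,\partial_kf\big|_{k=0}.
\end{equation}
\end{lemma}

\begin{proof}
(a) Split the convolution $(\hat f*\hat g)(\sigma)$ at $\sigma/2$. Then use $\omega(\sigma/2)\le3\omega(\sigma)$ and dominated convergence.

(b) By Wiener's lemma on the half-line \cite{PW}, $1/f\in\cW$. Choose $h\in\cB$ so that $g=1-fh$ satisfies $\|g\|_\cW<1/6$. By (a) and induction, $\|g^{n+1}\|_\cB\le(6\|g\|_\cW)^n\|g\|_\cB$. Hence $1/f=h\sum_{n\ge0}g^n$ converges in $\cB$.

(c) Extend $K$ by zero, so that $f=\frac{\ii}{2k}\int e^{2\ii ky}dK(y)$. The classical formula
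$$\int_0^\infty e^{\ii\zeta\sigma+\ii y^2/(4\sigma)}\frac{d\sigma}{\sqrt{\pi\sigma}}=e^{\ii\pi/4}\,\frac{e^{2\ii ky}}{2k},\qquad k\in D,\ y\ge0,$$
and an integration by parts give
$$\hat f(\sigma)=\frac{e^{\ii\pi/4}}{\sqrt{\pi\sigma}}\int e^{\ii y^2/(4\sigma)}dK(y)
=\frac{e^{-\ii\pi/4}}{2\sqrt\pi\,\sigma^{3/2}}\int_0^\infty e^{\ii y^2/(4\sigma)}yK(y)\,dy .$$
The first expression is $\mathcal O(\sigma^{-1/2})$. The second is $\mathcal O(\sigma^{-3/2})$ and yields \eqref{ell}.
\end{proof}

The terms $2kQ$ and $2k\bar Q$ in \eqref{teq} are unbounded in $k$. We remove them by a change of unknown. Let
$$\theta=\frac1{1-2\ii k},\qquad m=-\theta-\theta^2,\qquad p=\ii P,\qquad
r=\frac{b-mQa}{a+\lambda m\bar Qb}.$$
Both $\theta$ and $m$ satisfy the hypotheses of Lemma \ref{algebra}(c).

\begin{prop}\label{riccati}
There is $T_1\ge1$ such that, for $t\ge T_1$ and $k\in\bar D$, the denominator of $r$ is bounded away from zero, $|r|\le1/4$, and
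\begin{equation}\label{ric}
r_t=-\ii\zeta r+p+G,\qquad G=-\lambda\bar pr^2+E_0+E_1r+E_2r^2 .
\end{equation}
Here $E_j(t)\in\cB$ depends continuously on $t$, vanishes at $\zeta=\infty$, and satisfies
$$\|E_j(t)\|_\cB\le\kappa(t):=c\big(|Q|+|Q'|+|QP|\big)(t).$$
The function $\kappa$ belongs to $L^1\cap L^2$.
\end{prop}

\begin{proof}
The first two assertions follow from Theorems \ref{bounds} and \ref{local} and from $Q\to0$. The last follows from \eqref{H} and $P\in L^2$. Let $\Pi={\rm diag}(1,0)$, $\sigma_3={\rm diag}(1,-1)$, and
$$\mathbf Q=\begin{pmatrix}0&Q\\ \lambda\bar Q&0\end{pmatrix},\qquad
\mathbf p=\begin{pmatrix}0&p\\ \lambda\bar p&0\end{pmatrix},\qquad
S=\sigma_3\mathbf Q,\qquad \mathsf N=I+mS .$$
Then $V|_{x=0}=-\ii\zeta\Pi+\mathbf p+2k\mathbf Q-\ii\lambda|Q|^2\sigma_3$. We have
$$[\Pi,S]=\mathbf Q,\quad \mathbf QS=-\lambda|Q|^2\sigma_3,\quad 2\ii km=1-\theta^2,\quad 2k-\ii\zeta m=\ii(\theta-\theta^2).$$
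It follows that $\mathcal E:=V|_{x=0}\mathsf N-\mathsf N_t-\mathsf N(-\ii\zeta\Pi+\mathbf p)$ equals
$$\mathcal E=\ii(\theta-\theta^2)\mathbf Q-\ii\lambda|Q|^2(\theta^2\sigma_3+m\mathbf Q)+m[\mathbf p,S]-mS_t .$$
For large $t$, the matrix $\mathsf N^{-1}=(I-mS)/(1+\lambda|Q|^2m^2)$ is bounded in $\cB$, by a geometric series. So the entries of $F=\mathsf N^{-1}\mathcal E$ vanish at infinity and have $\cB$-norm at most $c(|Q|+|Q'|+|QP|)$.

The vector $u=\mathsf N^{-1}(b,a)^T$ solves $u_t=(-\ii\zeta\Pi+\mathbf p+F)u$, and $r=u_1/u_2$. This gives \eqref{ric} with $E_0=F_{12}$, $E_1=F_{11}-F_{22}$ and $E_2=-F_{21}$.
\end{proof}

Put $\beta=|p|+2\kappa$. So far we know that $\beta\in L^2$.

\begin{lemma}\label{kernel}
For $t\ge T_1$ we have $r(t,\zeta)=\int_0^\infty e^{\ii\zeta\sigma}\hat r(t,\sigma)\,d\sigma$ for $\im\zeta>0$. For each $\nu>0$, the norm $\|e^{-\nu\sigma}\hat r(t,\cdot)\|$ is bounded in $t$ and tends to $0$ as $t\to\infty$. For $T_1\le t<t'$ and almost every $y$,
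\begin{equation}\label{K1}
\hat r(t',y-t')-p(y)\mathbf 1_{(t,t')}(y)=\hat r(t,y-t)+\int_t^{t'}\hat G(\tau,y-\tau)\,d\tau .
\end{equation}
In particular, for almost every $y>t$,
\begin{equation}\label{K2}
-p(y)=\hat r(t,y-t)+\int_t^y\hat G(\tau,y-\tau)\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ric},
\begin{equation}\label{duh}
e^{\ii\zeta t'}r(t')-e^{\ii\zeta t}r(t)=\int_t^{t'}e^{\ii\zeta\tau}(p+G)\,d\tau .
\end{equation}
Since $r$ is bounded, for $\im\zeta>0$ we may let $t'\to\infty$:
$$r(t)=-\int_t^\infty e^{\ii\zeta(\tau-t)}(p+E_0)\,d\tau-\int_t^\infty e^{\ii\zeta(\tau-t)}(G-E_0)\,d\tau .$$
The first integral has kernel $p(t+\sigma)+\int_0^\sigma\hat E_0(t+\tau,\sigma-\tau)\,d\tau$. By Young's inequality, its $L^2$ norm is at most $c\|\beta\|_{L^2(t,\infty)}$. In the second integral, $|G-E_0|\le\beta|r|$.

Let $\rho(t)$ be the $L^2$ norm of $r(t,\cdot)$ on a bounded horizontal segment in $\{\im\zeta\ge\nu\}$. Then $\rho$ is bounded, and by Plancherel's theorem
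$$\rho(t)\le c\|\beta\|_{L^2(t,\infty)}+\int_t^\infty e^{-\nu(\tau-t)}\beta(\tau)\rho(\tau)\,d\tau .$$
Once $\|\beta\|_{L^2(t,\infty)}\le(\nu/2)^{1/2}$, this gives $\sup_{\tau\ge t}\rho(\tau)\le2c\|\beta\|_{L^2(t,\infty)}$. Gronwall's lemma bounds $\rho$ on the remaining finite interval. These bounds do not depend on the segment. So $r(t,\cdot)$ lies in the Hardy space of $\{\im\zeta>\nu\}$, and the Paley-Wiener theorem gives $\hat r$ with the stated properties.

The map $t\mapsto e^{-\nu\sigma}\hat r(t,\cdot)\in L^2$ is weakly continuous, so $\hat r$ can be taken jointly measurable. The kernel $\hat G$ is a sum of convolutions, and $\|e^{-\nu\sigma}\hat G(t,\cdot)\|_1$ is locally bounded in $t$. Now \eqref{K1} follows from \eqref{duh} by uniqueness of the Laplace transform. Taking $t'>y$ gives \eqref{K2}.
\end{proof}

\section{Integrability of the Neumann data}

Our aim is to make $\|\hat r(t,\cdot)\|_1$ small at one late time. The difficulty is that we do not yet know that $p\in L^1$. We therefore use a second quantity whose time derivative does not contain $p$.

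\begin{theorem}\label{mono}
For $0<\nu\le1$ and $T_1\le t\le1/\nu$,
$$\int_0^\infty\sigma^2e^{-2\nu\sigma}|\hat r(t,\sigma)|^2d\sigma+\int_{T_1}^t\int_0^\infty\sigma e^{-2\nu\sigma}|\hat r(\tau,\sigma)|^2d\sigma\,d\tau\le c\,\nu^{-1/2},$$
with $c$ independent of $\nu$ and $t$.
\end{theorem}

\begin{proof}
In this proof a prime denotes $\partial_\zeta$, and $\im\zeta=\nu$. Put $w=1-\lambda|r|^2$, which lies in $[\frac{15}{16},\frac{17}{16}]$, and $E=E_0+E_1r+E_2r^2$. From \eqref{ric},
\begin{align*}
\partial_t|r'|^2&=\big(2\nu-4\lambda\re(\bar pr)\big)|r'|^2-2\im(\bar rr')+2\re(E'\overline{r'}),\\
\partial_tw&=-2\lambda w\re(\bar pr)-2\lambda\nu|r|^2-2\lambda\re(E\bar r).
\end{align*}
The terms containing $p$ cancel in the derivative of $|r'|^2/w^2$. Since $|E|\le c\kappa$ and $|E'|\le c\kappa|r'|+\sum_j|E_j'|$, we get
\begin{equation}\label{pointwise}
\partial_t\frac{|r'|^2}{w^2}+2\,\frac{\im(\bar rr')}{w^2}\le c(\nu+\kappa)|r'|^2+c|r'|\sum_j|E_j'| .
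\end{equation}
By Lemma \ref{kernel}, $r$ and $r'$ are square integrable on $\mathbb R+\ii\nu$, uniformly in $t$. So we may integrate \eqref{pointwise} over this line and over a time interval. Let
$$I(t)=\int_{\mathbb R+\ii\nu}\frac{|r'|^2}{w^2}\,d\zeta .$$

We first show that the second term of \eqref{pointwise} has a positive integral. For $f=r^n$, Plancherel's theorem gives
$$\cD(f):=\int_{\mathbb R+\ii\nu}\im(\bar ff')\,d\zeta=2\pi\int_0^\infty\sigma e^{-2\nu\sigma}|\hat f|^2d\sigma=2\iint_{\im\zeta>\nu}|f'|^2 .$$
The last expression and $|r|\le1/4$ show that $0\le\cD(r^n)\le n^216^{1-n}\cD(r)$. Expanding $w^{-2}=\sum_{n\ge1}n(\lambda|r|^2)^{n-1}$, we obtain
$$\int_{\mathbb R+\ii\nu}\frac{\im(\bar rr')}{w^2}\,d\zeta=\sum_{n\ge1}\lambda^{n-1}\cD(r^n)\ge\frac12\cD(r),$$
because $\sum_{n\ge2}n^216^{1-n}<1/2$.

Next, $\sigma^2\omega^2\le\sigma^{-1/2}$, so Plancherel's theorem gives $\int_{\mathbb R+\ii\nu}|E_j'|^2d\zeta\le c\kappa^2\nu^{-1/2}$. Therefore
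\begin{equation}\label{Iineq}
I(t)+\int_{T_1}^t\cD(r)\,d\tau\le I(T_1)+c\int_{T_1}^t\big[(\nu+\kappa)I+\kappa\nu^{-1/2}\big]d\tau .
\end{equation}

It remains to bound $I(T_1)$. At $t=T_1$ we have $|\partial_kr|\le c(|\partial_ka|+|\partial_kb|+|\partial_km|)$ in $D$. By Lemma \ref{jostlem}(a), these three derivatives belong to the Hardy space $H^2$ of $\{\eta>0\}$. The line $\im\zeta=\nu$ corresponds to the branch of the hyperbola $8\xi\eta=\nu$ in $D$. On it,
$$|r'|^2|d\zeta|=\frac{|\partial_kr|^2}{8|k|}\,|dk|,\qquad |k|\ge\frac{\sqrt\nu}{2}.$$
This branch is a monotone curve, so its length inside any axis-parallel square of side $h$ is at most $2h$. Carleson's embedding theorem \cite[Chapter II]{G} states that $H^2$ embeds in the $L^2$ space of any measure with this property, with an absolute constant. Hence $I(T_1)\le c\nu^{-1/2}$.

Finally, $\int_{T_1}^t(\nu+\kappa)\,d\tau\le1+\|\kappa\|_1$ for $t\le1/\nu$. The theorem follows from \eqref{Iineq}, Gronwall's lemma and Plancherel's theorem.
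\end{proof}

We can now prove the first main result.

\begin{theorem}\label{L1}
Let $\lambda=\pm1$, and let $q$ be the solution of \eqref{nls}--\eqref{ic} with data satisfying \eqref{H}. Then
$$\int_0^\infty|q_x(0,t)|\,dt<\infty .$$
Moreover, there is $T_2\ge T_1$ such that $\|\hat r(t,\cdot)\|_1\le1/4$ for all $t\ge T_2$.
\end{theorem}

\begin{proof}
Let $T\ge2T_1$. By Theorem \ref{mono} with $\nu=1/T$, there is $t\in[T/2,T]$ such that $\int_1^T\sigma|\hat r(t,\sigma)|^2d\sigma\le cT^{-1/2}$. For this $t$,
$$\int_1^T|\hat r(t,\sigma)|\,d\sigma\le cT^{-1/4}(\log T)^{1/2}.$$
For $L=2^jT$, $j\ge0$, the same theorem with $\nu=1/L$ gives
$$\int_L^{2L}|\hat r(t,\sigma)|\,d\sigma\le L^{-1/2}\Big(\int_L^{2L}\sigma^2|\hat r(t,\sigma)|^2d\sigma\Big)^{1/2}\le cL^{-1/4}.$$
Also $\int_0^1|\hat r(t,\sigma)|\,d\sigma\to0$ as $t\to\infty$, by Lemma \ref{kernel}. Adding these bounds, we find that $\liminf_{t\to\infty}\|\hat r(t,\cdot)\|_1=0$. So we can choose $T_2$ with
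$$\|\hat r(T_2,\cdot)\|_1+2\int_{T_2}^\infty\kappa\,d\tau\le\frac14 .$$

Fix $y_0>T_2$, and for $T_2\le t\le y_0$ let $N(t)=\int_0^{y_0-t}|\hat r(t,\sigma)|\,d\sigma$. This function is finite, and it is continuous by \eqref{K1}. Since kernels vanish for $\sigma<0$,
$$\int_0^{y_0-t}|\hat G(t,\sigma)|\,d\sigma\le|p|N^2+\kappa(1+N+N^2).$$
The right side is at most $|p|/4+2\kappa$ when $N\le1/2$. The two terms on the left of \eqref{K1} have disjoint supports. So, as long as $N\le1/2$ on $[T_2,t]$, taking $L^1(0,y_0)$ norms in \eqref{K1} gives
$$N(t)+\frac34\int_{T_2}^t|p|\,d\tau\le N(T_2)+2\int_{T_2}^t\kappa\,d\tau\le\frac14 .$$
By continuity this holds for all $t\le y_0$. Letting $y_0\to\infty$ proves both assertions.
\end{proof}

\begin{remark}
Since $Q,P\in L^1$, for $k\in\bar D$ a Volterra equation on $(t,\infty)$ defines the solution $(B,A)^T$ of \eqref{teq} that tends to $(0,1)^T$ as $t\to\infty$. Its values at $t=0$ are the spectral functions of the boundary data in \cite{FIS}. By Theorems \ref{bounds} and \ref{local} and by \eqref{teq}, $(b,a)^T$ is a solution that tends to a multiple of $(0,1)^T$. Hence the global relation $aB-bA=0$ holds in $\bar D$.
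\end{remark}

\section{Sharp decay of the Neumann data}

Let $a_0(t)=a(0,t)$ and $b_0(t)=b(0,t)$ be the values at $k=0$. They are bounded, and by \eqref{teq}
\begin{equation}\label{k0}
b_0'=\ii Pa_0-\ii\lambda|Q|^2b_0,\qquad a_0'=-\ii\lambda\bar Pb_0+\ii\lambda|Q|^2a_0 .
\end{equation}
By Theorem \ref{L1}, $a_0(t)$ has a limit $a_\infty$. Since $|a_0|^2-\lambda|b_0|^2=1$ and $b_0\to0$, we have $|a_\infty|=1$. If $x^2q_0\in L^2$, Lemma \ref{jostlem}(a) allows us to define
$$Z(t)=\big(a\,\partial_kb-b\,\partial_ka\big)\big|_{k=0}.$$
The number $Z(0)$ depends only on $q_0$, and vanishes if $q_0=0$.

\begin{theorem}\label{main}
Let $\lambda=\pm1$, and let $q$ be the solution of \eqref{nls}--\eqref{ic}. Assume that $x^2q_0\in L^2$ and that $|Q(t)|+|Q'(t)|=\mathcal O(t^{-\alpha})$ with $\alpha>1$. Then
$$q_x(0,t)=\mathcal O(t^{-\gamma}),\qquad\gamma=\min\{\alpha,3/2\}.$$
If $\alpha>3/2$, then $q_x(0,t)=\Lambda t^{-3/2}+o(t^{-3/2})$, where
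\begin{equation}\label{Lambda}
\Lambda=\frac{e^{-\ii\pi/4}}{4\sqrt\pi\,a_\infty^2}\Big(Z(0)+2\int_0^\infty\big(Qa_0^2-\lambda\bar Qb_0^2\big)\,dt\Big).
\end{equation}
\end{theorem}

\begin{proof}
The assumptions imply \eqref{H}. By Theorem \ref{L1} we now have $\beta\in L^1$, and $\|\hat G(t,\cdot)\|_1\le\beta(t)$ for $t\ge T_2$.

\smallskip
\emph{Step 1: the kernel at a fixed time.} Let $T\ge T_2$. By Lemmas \ref{jostlem}(a) and \ref{algebra}(c), the numerator and denominator of $r(T)$ belong to $\cB$. The denominator does not vanish in $\bar D$ or at infinity, so $r(T)\in\cB$ by Lemma \ref{algebra}(b). Both sides of \eqref{ell} obey the Leibniz rule, so \eqref{ell} holds for $f=r(T)$.

At $k=0$ the matrix $V|_{x=0}$ has trace zero and $k$-derivative $2\mathbf Q$. Hence \eqref{teq} gives $Z'=2(Qa_0^2-\lambda\bar Qb_0^2)$, and $Z$ has a limit $Z(\infty)$. We have $\partial_k(b/a)|_{k=0}=Z/a_0^2$, and $Q(T)\to0$. Therefore $\partial_kr(T)|_{k=0}\to Z(\infty)/a_\infty^2$, that is,
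\begin{equation}\label{elllim}
\lim_{T\to\infty}\ell(r(T))=-\ii\Lambda .
\end{equation}

\smallskip
\emph{Step 2: a convolution inequality.} For $y>T\ge T_2$ put
$$\Gamma_T(y)=\int_T^y|\hat G(\tau,y-\tau)|\,d\tau,\qquad \eps_T=T^{-\alpha}+\int_T^\infty\beta\,d\tau .$$
Then $\Gamma_T\in L^1(T,\infty)$ and $\eps_T\to0$. Call a function $\mu\ge0$ a majorant on $(T,\infty)$ if, for every $\tau\ge T$ and almost every $y>\tau$,
$$|p(y)|\le\mu(y)\qquad\text{and}\qquad|\hat r(\tau,y-\tau)|\le\mu(y).$$
We set $\mu=0$ on $(-\infty,T]$. We claim that every majorant satisfies
\begin{equation}\label{Gamma}
\Gamma_T(y)\le c\eps_Ty^{-3/2}+cy^{-\alpha}+\cK_T\mu(y),\qquad
\cK_T\mu(y):=\int_0^{2y/3}H_T(v)\mu(y-v)\,dv,
\end{equation}
where $H_T\ge0$, $\|H_T\|_1\le c\eps_T$, and $c$ does not depend on $T$ or $\mu$.

Each term of $\hat G(\tau,\sigma)$ is a convolution of at most three kernels, so one of them is evaluated at a point not smaller than $\sigma/3$. If that kernel is some $\hat E_j$, we bound it by $\kappa(\tau)\omega(\sigma/3)\le c\kappa(\tau)\omega(\sigma)$ and use $\|\hat r\|_1\le1/4$ for the others. If it is $\hat r$, we use the majorant. With $\sigma=y-\tau$ this gives
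$$|\hat G(\tau,y-\tau)|\le c\kappa(\tau)\omega(y-\tau)+\int_0^{2y/3}h(\tau,v)\mu(y-v)\,dv,$$
where $h=2|p||\hat r|+|\hat E_1|+2|\hat E_2|*|\hat r|$ satisfies $\|h(\tau,\cdot)\|_1\le\beta(\tau)$.

We integrate over $T<\tau<y$. For $\tau\le y/2$ we have $\omega(y-\tau)\le cy^{-3/2}$. For $\tau\ge y/2$ we have
$$\kappa(\tau)\le c\tau^{-\alpha}(1+|p(\tau)|)\le cy^{-\alpha}+cT^{-\alpha}\mu(\tau).$$
This proves \eqref{Gamma}, with $H_T=\int_T^\infty h(\tau,\cdot)\,d\tau+cT^{-\alpha}\omega$.

The operator $\cK_T$ has norm at most $c\eps_T$ on $L^1(T,\infty)$. Since $y-v\ge y/3$, the same is true for the norm $\operatorname{ess\,sup}_{y>T}y^\gamma|\mu(y)|$. Fix $T_3\ge T_2$ such that both operator norms are at most $1/2$ for $T=T_3$.

\smallskip
\emph{Step 3: the upper bound.} Take $T=T_3$, and for $y>T$ put
$$f(y)=\min\big\{|p(y)|,\,|\hat r(T,y-T)|\big\},\qquad\mu=f+\Gamma_T .$$
By \eqref{K1} and \eqref{K2}, $\mu$ is a majorant, and it belongs to $L^1(T,\infty)$. The function $f$ is bounded on bounded intervals, since $p$ is continuous. It is $\mathcal O(y^{-3/2})$ at infinity, by Step 1. So \eqref{Gamma} gives $\mu\le cy^{-\gamma}+\cK_T\mu$.

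We iterate this inequality. The remainder $\cK_T^n\mu$ tends to zero in $L^1$, and so almost everywhere
\begin{equation}\label{mubound}
\mu\le c\sum_{n\ge0}\cK_T^n\big(y^{-\gamma}\big)\le2c\,y^{-\gamma}.
\end{equation}
As $|P|=|p|\le\mu$ and $P$ is continuous, the first assertion follows.

\smallskip
\emph{Step 4: the limit.} Let $\alpha>3/2$. By \eqref{mubound}, $cy^{-3/2}$ is a majorant on $(T,\infty)$ for every $T\ge T_3$, with one constant $c$. Then \eqref{K2} and \eqref{Gamma} give
$$y^{3/2}\big|p(y)+\hat r(T,y-T)\big|\le c\eps_T+cy^{3/2-\alpha}.$$
By continuity this holds for all $y>T$. Hence
$$\limsup_{y\to\infty}\big|y^{3/2}p(y)+\ell(r(T))\big|\le c\eps_T .$$
Letting $T\to\infty$ and using \eqref{elllim}, we get $y^{3/2}p(y)\to\ii\Lambda$. Since $p=\ii P$, the proof is complete.
\end{proof}

The exponent $3/2$ cannot be improved by any further assumption of smoothness, decay or smallness.

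\begin{cor}\label{sharp}
Let $\lambda=\pm1$, $q_0=0$ and $Q=\eps Q_1$, where $Q_1\in C_c^\infty(0,\infty)$ and $\int_0^\infty Q_1\,dt\ne0$. For all sufficiently small $\eps>0$,
$$\lim_{t\to\infty}t^{3/2}|q_x(0,t)|=\frac{\eps}{2\sqrt\pi}\Big|\int_0^\infty Q_1\,dt\Big|+\mathcal O(\eps^2)>0 .$$
\end{cor}

\begin{proof}
Here $Z(0)=0$, $a_0(0)=1$ and $b_0(0)=0$. Let $Q_1$ be supported in $[0,T]$. By Proposition \ref{energy}, $\int_0^T|P|\,dt=\mathcal O(\eps)$. So \eqref{k0} gives $a_0=1+\mathcal O(\eps)$ and $b_0=\mathcal O(\eps)$ on $[0,T]$. Insert this in \eqref{Lambda} and recall that $|a_\infty|=1$.
\end{proof}

\begin{remark}
These data satisfy all the hypotheses of Theorems 3.8, 3.9, 4.4 and 4.5 of \cite{AK1}, with arbitrarily large decay exponents. The extra decay assumption of the focusing case holds by Theorem \ref{local}. Thus the pointwise rates in those theorems fail, and $P$ is not a Schwartz function.

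The same effect is present in the linear equation. For $q_0=0$ and $t$ beyond the support of $Q$, its Neumann value is
$$\frac{e^{-\ii\pi/4}}{2\sqrt\pi}\int_0^t(t-\tau)^{-3/2}Q(\tau)\,d\tau,$$
in agreement with the linear part of \eqref{Lambda}.
\end{remark}

\section{Conclusions}

Under \eqref{H}, the Neumann data of the cubic NLS equation on the half-line are integrable, for either sign of the nonlinearity and for data of any size. The spectral functions of the unified transform therefore exist on the whole time axis and satisfy the global relation.

Even for Schwartz data, the Neumann values may decay only like $t^{-3/2}$. In that case $tP(t)$ is not integrable. Arguments that take both boundary values to be Schwartz functions do not cover such solutions.

We have not treated the continuity of the Dirichlet to Neumann map, or the asymptotics of $q$ away from the boundary, where solitons may be present. Nor do we claim that the weights imposed on $q_0$, or the condition $Q'\in L^2$, are necessary.

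\end{document}
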